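\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An Integral Test for Local Regularity of Axisymmetric Solutions
to the Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a one-point integral test for regularity of axisymmetric suitable
weak solutions to the 3D Navier-Stokes equations. It allows the scaled
$L_{s,l}$-norm of the meridional velocity to grow like
$c(\ln\ln\frac1R)^{1-1/l}$, and the scaled dissipation like $c\ln\ln\frac1R$.
Earlier criteria allowed only small powers of the double logarithm. An example
shows that, for the scalar equation of the swirl, these rates are optimal up
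to the constant $c$.
\end{abstract}

\section{Introduction}

This note concerns the rate at which scale-invariant quantities must grow at a
singular point of an axisymmetric viscous flow. Let $B(R)$ be the ball of
radius $R$ centred at the origin of $\mathbb R^3$, and let
$Q(R)=B(R)\times]-R^2,0[$, $B=B(1)$, $Q=Q(1)$. We consider the system
\begin{equation}\label{NSE}
\partial_tv+v\cdot\nabla v-\Delta v=-\nabla q,\qquad {\rm div}\,v=0
\end{equation}
in $Q$, in the following class of solutions.

\begin{definition}
The pair $v$ and $q$ is a suitable weak solution in $Q$ if
$v\in L_{2,\infty}(Q)$, $\nabla v\in L_2(Q)$, $q\in L_{3/2}(Q)$, system
\eqref{NSE} holds in the sense of distributions, and
$$\int_B\varphi|v|^2(x,t)\,dx+2\int_{-1}^t\!\int_B\varphi|\nabla v|^2
\le\int_{-1}^t\!\int_B\big[|v|^2(\partial_t\varphi+\Delta\varphi)
+v\cdot\nabla\varphi\,(|v|^2+2q)\big]$$
for a.a.\ $t$ and all smooth $\varphi\ge0$ vanishing near the parabolic
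boundary of $Q$. The origin is a regular point if $v$ is essentially bounded in
some $Q(R)$.
\end{definition}

Throughout, $v$ and $q$ form an axisymmetric suitable weak solution in $Q$. In
cylindrical coordinates $(r,\theta,x_3)$, we write
$$v=\overline v+v_\theta e_\theta,\qquad \overline v=v_re_r+v_3e_3,\qquad
\sigma=rv_\theta .$$
We fix exponents $1\le s,l\le\infty$ with
\begin{equation}\label{sl}
\frac3s+\frac2l<2,
\end{equation}
denote the conjugate exponents by $s'$ and $l'$, and set
$$N(R)=N_{s,l}(R)=R^{1-\frac3s-\frac2l}\|\overline v\|_{s,l,Q(R)},$$
$$E(R)=\frac1R\int_{Q(R)}|\nabla v|^2,\qquad
G(R)=\frac1{R^2}\int_{Q(R)}\big(|v|^3+|q|^{\frac32}\big).$$

Axisymmetric solutions have no Type I singularities, see \cite{CSTY},
\cite{KNSS}, \cite{SS}, and \cite{S20}. The first supercritical result is due
to Pan \cite{Pan}, who assumed $r|v|\le C(\ln\ln\frac1r)^{0.028}$. In Seregin's
local theorem \cite{S22}, see also \cite{S21}, two quantities are bounded by
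$C(\ln\ln\frac1R)^{1/224}$. One is built on the $L_{3,4}$-norm of
$\overline v$, and the other is $N_{10/3,10/3}$. Chen, Tsai, and Zhang
\cite{CTZ} treated $N_{s,l}$ with any exponent below $\gamma/(48+16\gamma)$,
where $\gamma=2-3/s-2/l\in]0,1[$, the bound being imposed at all nearby points
of the axis. The closest result to ours is that of Lei and Ren
\cite[Theorem D]{LR}: the origin is regular if
$E(R)\le C(\ln\ln\frac1R)^\mu$, where $\mu>0$ is an unspecified small absolute
constant. Criteria of other kinds involve a modulus of continuity of $\sigma$
(\cite{LZ}, \cite{Wei}, \cite{Pal}, \cite{Zhou}), a one-sided bound on $v_r$
(\cite{Zha}), or pointwise Type II bounds on $v$ and $\nabla^2v$ (\cite{CIV}).

Our main result is the following.

\begin{theorem}\label{main}
There are positive constants $\kappa$ and $C_*$, depending only on $s$ and $l$,
with the following property. Assume that $N(R)\le g(R)$ for $0<R\le R_0$, where
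$g\ge1$, the function $R^{-\kappa}g(R)$ is non-increasing, and
\begin{equation}\label{test}
\int_0^{R_0}\exp\big(-C_*g^{l'}(R)\big)\frac{dR}R=\infty .
\end{equation}
Then the origin is a regular point of $v$. In particular, it is regular if
\begin{equation}\label{loglog}
N(R)\le c_*\Big(\ln\ln\frac1R\Big)^{1-\frac1l},\qquad c_*=C_*^{-1/l'},
\end{equation}
for all small $R$.
\end{theorem}

Thus either one of the two norms in \cite{S22} suffices, and the exponent
$1/224$ is replaced with $3/4$ for $N_{3,4}$ and with $7/10$ for
$N_{10/3,10/3}$. For the quantity $G$, no majorant is needed.

\begin{theorem}\label{mainG}
There is an absolute constant $C_*$ such that, if the origin is a singular
point of $v$, then
$$\int_0^1\exp\big(-C_*\sqrt{G(R)}\,\big)\frac{dR}R<\infty .$$
\end{theorem}

It follows that the exponents in the criteria of Lei and Ren and of Pan can
both be taken equal to one, with a small constant in front.

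\begin{theorem}\label{cor}
There is an absolute constant $c_*>0$ such that the origin is a regular point
if one of the following holds for all small $R$:
\begin{itemize}
\item[\rm(i)] $E(R)\le c_*\ln\ln\frac1R$;
\item[\rm(ii)] $R^{-1}\|\overline v\|^2_{2,\infty,Q(R)}\le c_*(\ln\ln\frac1R)^2$;
\item[\rm(iii)] $R^{-2}\|\overline v\|^3_{3,Q(R)}\le c_*(\ln\ln\frac1R)^2$;
\item[\rm(iv)] $r|\overline v|\le c_*\ln\ln\frac1r$ in $Q(R)$.
\end{itemize}
\end{theorem}

The proofs rest on the equation
\begin{equation}\label{eqsigma}
\partial_t\sigma+\overline v\cdot\nabla\sigma-\Delta_-\sigma=0,\qquad
\Delta_\pm=\Delta\pm\frac2r\partial_r,
\end{equation}
which holds away from the axis. We recall two known facts. By \cite{CKN}, all
singular points lie on the axis, and $v$ and its spatial derivatives are
locally bounded away from it. Moreover, $\sigma$ is bounded in $Q(1/4)$, see
\cite{S20} or \cite[Lemma 2.1]{CTZ}. The new ingredient is a decay estimate
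with the right dependence on the drift.

\begin{pro}\label{decay}
There is $C_1=C_1(s,l)$ such that, if $\sigma$ is bounded in $Q(R)$ and
$N(R)<\infty$, then
$$\sup_{Q(R/2)}|\sigma|\le\Big(1-e^{-C_1(1+N^{l'}(R))}\Big)\sup_{Q(R)}|\sigma|.$$
\end{pro}

Pan \cite{Pan} remarked that a double logarithm appears to be the limit of
arguments based on \eqref{eqsigma}. The next theorem confirms this and
identifies the exponents. For related examples of loss of continuity, see
\cite{SVZ} and \cite{Zha}.

\begin{theorem}\label{example}
There exist $t_0<0$, a smooth axisymmetric divergence-free field
$b=b_re_r+b_3e_3$ in $\mathbb R^3\times[t_0,0[$, and a smooth axisymmetric
solution $0\le\sigma\le1$ of \eqref{eqsigma} with $b$ in place of
$\overline v$, such that:
\begin{itemize}
\item[\rm(a)] with $c_*$ replaced by larger constants, $b$ satisfies
{\rm(i)--(iv)} and also \eqref{loglog} for every pair with $1<3/s+2/l<2$;
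\item[\rm(b)] $\sigma=0$ on the axis, but $\sup_{Q(R)}\sigma\ge1/2$ for all
small $R$.
\end{itemize}
\end{theorem}

The field $b$ is not claimed to be a Navier-Stokes velocity. In particular, we
do not settle the question, asked in \cite{LR}, of whether
$E(R)=O(\ln\frac1R)$ implies regularity. Theorem \ref{example} shows that a
positive answer cannot come from estimates for \eqref{eqsigma} that treat
$\overline v$ as an arbitrary divergence-free drift.

Let us comment on the method. We prove Proposition \ref{decay} on cylinders of
short duration $\nu R^2$, where $\nu\sim(1+N^{l'})^{-1}$. There, the function
$u=-\nu\ln h$, with $h$ a positive affine function of $\sigma$, solves a
Hamilton-Jacobi equation with viscosity $\nu$ and a drift of unit size. We
bound $u$ independently of $\nu$. The tools are Moser's iteration \cite{Mo} and
a device of Bombieri and Giusti \cite{BG}. For their use with divergence-free
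drifts, see \cite{NU} and \cite{IKR}; for sharp Harnack constants in elliptic
problems, see \cite{SiSo}. The axis acts as a source, as in \cite{NU} and
\cite{CTZ}. The passage from decay of $\sigma$ at one point to regularity
follows \cite{LR} and uses their small swirl theorem.

As to notation, $\|\cdot\|_{s,l,P}$ is the norm of $L_l(I;L_s(\omega))$, where
$P=\omega\times I$, and
$|f|^2_P=\|f\|^2_{2,\infty,P}+\|\nabla f\|^2_{2,P}$. Positive constants $c$
depend at most on $s$ and $l$. Constants $C$ without an index may also depend
on the solution.

\section{Proof of Theorems \ref{main} and \ref{mainG}}

In this section, we take Proposition \ref{decay} for granted. After a dyadic
rescaling, we may assume that $K=\|\sigma\|_{\infty,Q}<\infty$ and $R_0=1$.

\medskip\noindent
{\bf Step 1.} {\it An interpolation lemma.}

\begin{lemma}\label{interp}
Let \eqref{sl} hold and let $m\ge m_0(s,l)$. If $P=B\times I$ with $|I|\le1$,
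and $0\le\zeta\le1$, then
$$\int_P|\beta|w^2\zeta^{m-1}\le c(s,l,m)\|\beta\|_{s,l,P}
\Big(\int_{P\cap\{\zeta>0\}}w^2\Big)^{\frac1m}\,|w\zeta^{m/2}|_P^{2-\frac2m}.$$
\end{lemma}

\begin{proof}
Write $w^2\zeta^{m-1}=(w^2)^{1/m}|w\zeta^{m/2}|^{2-2/m}$. H\"older's inequality
gives the claim with $\|w\zeta^{m/2}\|_{a,b,P}$ in place of
$|w\zeta^{m/2}|_P$, where
$$\frac2a=\frac{1-1/s-1/m}{1-1/m},\qquad \frac2b=\frac{1-1/l-1/m}{1-1/m}.$$
By \eqref{sl}, for large $m$ we have $2\le a\le6$, $2\le b<\infty$, and
$3/a+2/b\ge3/2$. For such exponents, $\|f\|_{a,b,P}\le c|f|_P$.
\end{proof}

\noindent
{\bf Step 2.} {\it Bounds for the energy quantities.} Let
$$A(R)=\frac1R\|v\|^2_{2,\infty,Q(R)},\quad F(R)=\frac1{R^2}\int_{Q(R)}|v|^3,
\quad D(R)=\frac1{R^2}\int_{Q(R)}|q|^{\frac32},$$
so that $G=F+D$. The following inequalities, in which $0<\vartheta\le1$, are
standard, see for example \cite[Section 2]{LR}:
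\begin{align}
A(R/2)+E(R/2)&\le c(1+G(R)),\label{en}\\
D(\vartheta R)&\le c\big(\vartheta D(R)+\vartheta^{-2}F(R)\big),\label{pr}\\
G(\vartheta R)&\le c\big(\vartheta G(R)+\vartheta^{-2}A^{\frac12}(R)E(R)\big).
\label{mult}
\end{align}
Fix $m$ so that Lemma \ref{interp} applies both to $(s,l)$ and to
$(7/4,\infty)$, and put $\kappa=1/(6m)$. We claim that, under the assumptions
of Theorem \ref{main},
\begin{equation}\label{Gg}
G(R)\le Cg^{3m}(R),\qquad 0<R\le1.
\end{equation}

Since $|v_\theta|\le K/r$, the scaled $L_{7/4,\infty}$-norm of $v_\theta$ in
$Q(R)$ is at most $cK$. Rescale $Q(R)$ to $Q$ and apply Lemma \ref{interp} with
$\zeta=1$ and $w=|v|$, first for $\beta=\overline v$ and then for
$\beta=v_\theta$. At radius $R$, this gives
$$F\le c(N+K)F^{\frac2{3m}}(A+E)^{1-\frac1m}.$$
By Young's inequality, $F\le\varepsilon(A+E)+c_\varepsilon(N+K)^{3m}$ for any
$\varepsilon>0$. Let $\mathcal E=A+E+D$. For $\vartheta\le1/2$, inequalities
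\eqref{en} and \eqref{pr} yield
$$\mathcal E(\vartheta R)\le c(1+G(2\vartheta R))
\le c\big(1+\vartheta D(R)+\vartheta^{-2}F(R)\big).$$
Choosing first $\vartheta$ and then $\varepsilon$ small, we find
$$\mathcal E(\vartheta R)\le\vartheta^{\frac23}\mathcal E(R)+Cg^{3m}(R).$$
Let $\vartheta^{k+1}<R\le\vartheta^k$. Since $R^{-\kappa}g(R)$ is
non-increasing, we have
$g^{3m}(\vartheta^j)\le\vartheta^{-(k+1-j)/2}g^{3m}(R)$ for $j\le k$. Hence
$$\mathcal E(\vartheta^k)\le\mathcal E(1)+Cg^{3m}(R)\sum_{j<k}
\vartheta^{\frac23(k-1-j)-\frac12(k+1-j)}\le Cg^{3m}(R).$$
The same bound follows for $F(\vartheta^k)$. As
$G(R)\le\vartheta^{-2}G(\vartheta^k)$, estimate \eqref{Gg} is proved.

\medskip\noindent
{\bf Step 3.} {\it A necessary condition for a singularity.} We use the
following result.

\begin{theorem}[{Lei and Ren \cite[Theorem C]{LR}}]\label{LRthm}
There is an absolute constant $c_0>0$ such that an axisymmetric suitable weak
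solution in $Q$ satisfying
$$\|\sigma\|_{\infty,Q}\le
c_0\big[(\min\{E(1),G(1)\}+1)\ln(G(1)+2)\big]^{-\frac32}$$
is regular in the closure of $Q(1/2)$.
\end{theorem}

Suppose that the origin is singular, and let $R_k=2^{-k}$. By Theorem
\ref{LRthm} and scaling,
$$\sup_{Q(R_n)}|\sigma|\ge c_0(G(R_n)+2)^{-3}$$
for all $n$. On the other hand, Proposition \ref{decay} gives
$$\sup_{Q(R_n)}|\sigma|\le Ke^{1-S_n},\qquad
S_n=\sum_{k=0}^ne^{-C_1(1+N^{l'}(R_k))}.$$
Therefore,
\begin{equation}\label{key}
S_n\le C+3\ln(G(R_n)+2).
\end{equation}

\noindent
{\bf Step 4.} {\it Conclusion.} Let $L_k$ be the infimum of $g^{l'}$ over
$[R_k,2R_k]$, $k\ge1$. For $R$ in this interval, $N(R_k)\le2N(R)$ and
$G(R_k)\le4G(R)$. Together with \eqref{Gg}, this shows that
$$C_1(1+N^{l'}(R_k))\le C_2L_k,\qquad G(R_k)\le CL_k^{3m},$$
where $C_2=C_1(1+2^{l'})$. Put $T_0=0$ and $T_n=\sum_{k=1}^ne^{-C_2L_k}$. Then
$T_n\le S_n$. Since $L_n\ge1$, inequality \eqref{key} implies $T_n\le C_3L_n$,
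with $C_3$ depending on the solution but not on $n$. Consequently,
$$\sum_{n\ge1}e^{-2C_2L_n}\le\sum_{n\ge1}(T_n-T_{n-1})e^{-C_2T_n/C_3}
\le\int_0^\infty e^{-C_2T/C_3}\,dT<\infty .$$
For $C_*=2C_2$, the integral in \eqref{test} does not exceed the first sum.
This contradicts \eqref{test}. Finally, the right-hand side of \eqref{loglog}
is an admissible $g$ for small $R$, and for it the integrand in \eqref{test}
equals $1/(R\ln\frac1R)$. Theorem \ref{main} is proved.

To prove Theorem \ref{mainG}, take $s=l=3$ and $g=(1+G)^{1/3}$. Then $N\le g$
and $g^{l'}\le1+\sqrt G$. The monotonicity of $R^{-\kappa}g$ was used only to
obtain \eqref{Gg}, which is now obvious. So Steps 3 and 4 apply. \qed

\begin{remark}
{\rm Suppose that $N(R)=O(\ln^a\frac1R)$ for some $a$. By \eqref{Gg} and
\eqref{key}, $S_n=O(\ln n)$ if the origin is singular. Each $k\le n$ with
$N(R_k)\le c_*(\ln n)^{1-1/l}$ contributes at least $e^{-C_1}n^{-1/2}$ to
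$S_n$. So the origin is regular if, for infinitely many $n$, there are at least
$n^{3/4}$ such indices. In this case, the double logarithmic bound is needed
only on a set of scales of density zero.}
\end{remark}

\section{Proof of Theorem \ref{cor}}

Cases (ii) and (iii) are \eqref{loglog} for $(s,l)=(2,\infty)$ and
$(s,l)=(3,3)$.

In case (iv), we take $(s,l)=(7/4,\infty)$. For $r\le R\le e^{-e}$, we have
$\ln\ln\frac1r\le(1+\ln\frac Rr)\ln\ln\frac1R$. Therefore,
$$N(R)\le cc_*R^{-\frac57}\Big(R\int_0^R\Big(\ln\ln\frac1r\Big)^{\frac74}
r^{-\frac34}\,dr\Big)^{\frac47}\le cc_*\ln\ln\frac1R,$$
and \eqref{loglog} holds if $c_*$ is small.

In case (i), we apply \eqref{mult} at radius $R/2$ and then use \eqref{en}:
$$G(\vartheta R/2)\le c\vartheta G(R)+c\vartheta^{-2}(1+G(R))^{\frac12}E(R).$$
For a small absolute $\vartheta$, Young's inequality gives
$$G(\vartheta R/2)\le\frac12G(R)+c(1+E^2(R)).$$
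By iteration, $\sqrt{G(R)}\le C+cc_*\ln\ln\frac1R$ for small $R$. If
$cc_*C_*\le1$, the integral in Theorem \ref{mainG} diverges, and the origin is
regular. \qed

\section{Proof of Proposition \ref{decay}}

{\bf Step 1.} {\it Change of variables.} By scaling, let $R=1$. Take any
$M>\sup_Q|\sigma|$, any $t_0\in]-1/4,0]$, and either sign in
$h=(M\pm\sigma)/(2M)$. Put $\nu=(2+N^{l'}(1))^{-1}$ and, for $(x,t)\in Q$,
$$u(x,t)=-\nu\ln h(x,t_0+\nu t),\qquad
\beta(x,t)=\nu\,\overline v(x,t_0+\nu t).$$
The function $u$ is non-negative and bounded, and $\nabla u\in L_2(Q)$. The
value of $u$ corresponding to $\sigma=0$ is $u_0=\nu\ln2$. Away from the axis,
\begin{equation}\label{HJ}
\partial_tu+\beta\cdot\nabla u-\nu\Delta_-u+|\nabla u|^2=0 .
\end{equation}
Moreover, ${\rm div}\,\beta=0$ and
$\|\beta\|_{s,l,Q}\le\nu^{1/l'}N(1)\le1$. We shall show that
\begin{equation}\label{goal}
u\le c\quad\mbox{in }Q(1/2),
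\end{equation}
with $c$ independent of $\nu$, $M$, and $t_0$. As $t_0$ is arbitrary, this
gives $h\ge e^{-c/\nu}$ in $Q(1/2)$, that is,
$|\sigma|\le(1-2e^{-c/\nu})M$ there. The proposition then follows on letting
$M\to\sup_Q|\sigma|$.

From now on, we use only the bound $\|\beta\|_{s,l,Q}\le c$. By H\"older's
inequality, we may thus assume that $s$ and $l$ are finite and still satisfy
\eqref{sl}. We fix an integer $m\ge\max\{m_0(s,l),\,4,\,2+5s/3\}$.

Let $\Phi$ be a smooth function of one variable. Let $\varphi$ be smooth and
axisymmetric, with compact support in $B$ with respect to $x$. Then
\begin{multline}\label{weak}
\frac d{dt}\int_B\Phi(u)\varphi+\int_B(\Phi'+\nu\Phi'')(u)|\nabla u|^2\varphi\\
=\int_B\Phi(u)(\partial_t+\beta\cdot\nabla+\nu\Delta_+)\varphi
+4\pi\nu\,\Phi(u_0)\int\varphi|_{r=0}\,dx_3 .
\end{multline}
To see this, test the equation for $\Phi(u)-\Phi(u_0)$ with $\varphi$ times a
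cut-off in $r$ that vanishes for $r<\varepsilon$ and equals one for
$r>2\varepsilon$. We have
$|\Phi(u)-\Phi(u_0)|\le C|\sigma|\le Cr|v|$. So the terms with derivatives of
the cut-off are bounded by the integral of $C(|v|^2+|v|/\varepsilon)$ over
$Q\cap\{r<2\varepsilon\}$, which tends to zero because $v\in L_2(Q)$. It
remains to use the identity
$\int_B\frac2r\partial_r\varphi\,dx=-4\pi\int\varphi|_{r=0}\,dx_3$. Note also
that $|\Delta_+\varphi|\le c|\nabla^2\varphi|$.

\medskip\noindent
{\bf Step 2.} {\it Estimates for exponentials of $u$.} For
$3/8\le\rho\le3/4$, let
$$P^+(\rho)=B(\rho)\times]\tfrac14-\rho,0[,\qquad
P^-(\rho)=B(\rho)\times]-1,\rho-\tfrac54[,$$
and define
$$J(p,\rho)=\int_{P^+(\rho)}e^{pu}+e^{pu_0}\quad(p>0),\qquad
J(p,\rho)=\int_{P^-(\rho)}e^{pu}\quad(p<0).$$
Let $\chi=5/3$. We claim that, if $p\ne0$, $p\ge-1/(2\nu)$, and
$\delta=\rho'-\rho>0$, then
\begin{equation}\label{RH}
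J^{1/\chi}(\chi p,\rho)+\nu e^{pu_0}\le
c\Big(\frac{1+|p|}\delta\Big)^mJ(p,\rho').
\end{equation}

Below, $\pm$ is the sign of $p$, and $P=B\times I$, where $I$ is the time
interval of $P^\pm(\rho')$. Take a smooth axisymmetric cut-off
$0\le\zeta\le1$ that equals one on $P^\pm(\rho)$, vanishes for $|x|\ge\rho'$,
and satisfies
$|\partial_t\zeta|+|\nabla\zeta|^2+|\nabla^2\zeta|\le c\delta^{-2}$. We require
$\zeta$ to vanish near the bottom of $P$ if $p>0$, and near its top if $p<0$.
Use \eqref{weak} with $\varphi=\zeta^m$ and $\Phi(u)=e^{pu}=w^2$, where
$w=e^{pu/2}$. Then
$$(\Phi'+\nu\Phi'')|\nabla u|^2=4\Big(\frac1p+\nu\Big)|\nabla w|^2 .$$
The coefficient $4(1/p+\nu)$ has the sign of $p$, and its modulus is at least
$2/|p|$.

If $p>0$, we integrate from the bottom of $P$ up to time $t$. The axis term is
then at most $ce^{pu_0}\le cJ(p,\rho')$. If $p<0$, we integrate from time $t$
up to the top of $P$. The axis term then has the favourable sign, and its
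integral over $I$ is at least $c\nu e^{pu_0}$. In both cases,
$$|w\zeta^{m/2}|^2_P+\nu e^{pu_0}\le c(1+|p|)
\Big(\delta^{-2}J(p,\rho')+\delta^{-1}\int_P|\beta|w^2\zeta^{m-1}\Big).$$
By Lemma \ref{interp}, the last integral is at most
$cJ^{1/m}(p,\rho')|w\zeta^{m/2}|_P^{2-2/m}$. Young's inequality and the
embedding $\|f\|_{10/3,P}\le c|f|_P$ now give \eqref{RH}.

\medskip\noindent
{\bf Step 3.} {\it The function $u$ is bounded on a set of definite measure.}
Take $p=-1/(2\nu)$, $\rho=3/8$, and $\rho'=1/2$ in \eqref{RH}. Since
$e^{pu_0}=2^{-1/2}$, we obtain
\begin{equation}\label{source}
J(-1/(2\nu),1/2)\ge c\nu^{m+1},
\end{equation}
where we may assume $c\le1$. Choose $n\ge0$ so that $p_0=-\chi^{-n}/(2\nu)$
satisfies $3/10<|p_0|\le1/2$. Then $\chi^{-n}\le\nu$. Let
$$p_j=\chi^jp_0,\qquad \rho_j=\tfrac12+2^{-j-2},\qquad J_j=J(p_j,\rho_j).$$
Since $1+|p_j|\le2\chi^j$, estimate \eqref{RH} gives
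$J_{j+1}^{1/\chi}\le c^{j+1}J_j$ for $j<n$. The series $\sum(j+1)\chi^{-j}$
converges, and hence $J_n^{\chi^{-n}}\le cJ_0$. By \eqref{source},
$$J_n^{\chi^{-n}}\ge(c\nu^{m+1})^\nu\ge c .$$
Thus $J_0\ge c$. As $u\ge0$, it follows that
$$\int_{-1}^{-1/2}\!\!\int_{B(3/4)}e^{-u/4}\ge c .$$
Therefore, there are a constant $\lambda=\lambda(s,l)>0$ and a set
$\mathcal T\subset]-1,-1/2[$ with $|\mathcal T|\ge c$ such that
\begin{equation}\label{good}
|\{x\in B(3/4):\,u(x,t)\le\lambda\}|\ge c,\qquad t\in\mathcal T .
\end{equation}

\noindent
{\bf Step 4.} {\it A bound for the mean value.} Now let $\zeta=\zeta(|x|)$ be a
fixed smooth non-increasing function, equal to one in $B(3/4)$ and to zero
outside $B(7/8)$. Put
$$\varphi=\zeta^m\Big/\int_B\zeta^m,\qquad y(t)=\int_Bu\varphi,\qquad
X^2(t)=\int_B|\nabla u|^2\varphi .$$
The weighted Poincar\'e inequality \cite[Lemma 3]{Mo} states that
$\int_B(u-y)^2\varphi\le cX^2$. It implies
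$\|u\zeta^{m/2}\|_{2,B}\le c(X+y)$. By the Sobolev inequality, we also have
$\|u\zeta^k\|_{6,B}\le c(X+y)$ for $k=m-5s/6$, because $k\ge m/2+1$. With
$\vartheta=1-6/(5s)\in]0,1[$, H\"older's inequality yields
$$\|u\zeta^{m-1}\|_{s',B}\le
\|u\zeta^m\|^\vartheta_{1,B}\|u\zeta^k\|_{6,B}^{1-\vartheta}
\le cy^\vartheta(X+y)^{1-\vartheta}.$$
So, \eqref{weak} with $\Phi(u)=u$ gives
$$y'+X^2\le c\|\beta\|_{s,B}\,y^\vartheta(X+y)^{1-\vartheta}+c(X+y+1).$$
Here $2\vartheta/(1+\vartheta)\le1$, and $2/(1+\vartheta)\le l$ by \eqref{sl}.
Hence, by Young's inequality,
$$y'+\frac12X^2\le a(t)(1+y),\qquad a(t)=c\big(1+\|\beta(\cdot,t)\|^l_{s,B}\big),
\qquad\int_{-1}^0a\,dt\le c .$$
For $t\in\mathcal T$, the Poincar\'e inequality and \eqref{good} show that
$(y-\lambda)_+^2\le cX^2$. Thus the function
$Y(t)=(1+y(t))\exp(-\int_{-1}^ta)$ satisfies
$$Y'\le-c(y-\lambda)_+^2\mathbf 1_{\mathcal T}.$$
In particular, $Y$ is non-increasing. If $Y(-1/2)>2(1+\lambda)$, then
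$y-\lambda\ge Y/2$ on $]-1,-1/2[$. In that case
$(1/Y)'\ge c\mathbf 1_{\mathcal T}$ on this interval, and $Y(-1/2)\le c$. So,
in any case, $y\le c$ on $]-1/2,0[$, and
\begin{equation}\label{mean}
\int_{P^+(3/4)}u\le c .
\end{equation}

\noindent
{\bf Step 5.} {\it The pointwise bound.} Let $0<p\le1$,
$1/2\le\rho<\rho'\le3/4$, and $\delta=\rho'-\rho$. We iterate \eqref{RH} with
the exponents $\chi^jp$ and the radii $\rho+2^{-j}\delta$. Since
$1+\chi^jp\le2\chi^j$, the constants do not depend on $p$, and we get
\begin{equation}\label{sup}
\sup_{P^+(\rho)}e^{pu}\le c\delta^{-\mu}J(p,\rho'),\qquad \mu=5m/2 .
\end{equation}
Let $H(\rho)=\sup_{P^+(\rho)}u$, and write $H=H(\rho')$. If $H\ge e$, take
$p=H^{-1}\ln H$. By convexity,
$$e^{pu}\le1+\frac uHe^{pH}=1+u\quad\mbox{in }P^+(\rho').$$
So, $J(p,\rho')\le c$ by \eqref{mean}, and \eqref{sup} gives
$$H(\rho)\le\frac H{\ln H}\ln(c\delta^{-\mu}).$$
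The right-hand side is at most $H/2$ if $H\ge(c\delta^{-\mu})^2$. For smaller
$H$, we simply use $H(\rho)\le H$. In all cases,
$$H(\rho)\le\frac12H(\rho')+c(\rho'-\rho)^{-2\mu}.$$
Iterate this along the radii $(3-\tau^j)/4$, $j\ge0$, where $0<\tau<1$ and
$\tau^{2\mu}>1/2$. Since $H(3/4)<\infty$, we conclude that $H(1/2)\le c$. As
$P^+(1/2)=Q(1/2)$, this is \eqref{goal}. \qed

\section{Proof of Theorem \ref{example}}

The drift carries a shrinking ring, in which $\sigma$ is close to one, into the
origin.

\medskip\noindent
{\bf Step 1.} {\it The drift.} Let $d=(r-1)^2+x_3^2$. Choose a smooth function
$\psi(r,x_3)$, supported in $\{1/4<r<2,\ |x_3|<1\}$, such that $\psi=rx_3$ for
$d\le1/4$. The field $U=r^{-1}(-\partial_3\psi\,e_r+\partial_r\psi\,e_3)$ is
smooth and divergence-free, and
$$U=-e_r+\frac{x_3}re_3\quad\mbox{for }d\le1/4 .$$
For $\tau\ge10$, put
$$\rho=e^{-\tau},\qquad\Lambda=32\ln\tau,\qquad
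t(\tau)=-\int_\tau^\infty\frac{e^{-2\xi}}{\Lambda(\xi)}\,d\xi,\qquad
t_0=t(10),$$
and define $b(x,t)=\Lambda\rho^{-1}U(x/\rho)$. Note that
$dt=\rho^2\Lambda^{-1}d\tau$.

The field $b(\cdot,t)$ vanishes in $B(R)$ unless $\rho\le4R$, and its
$L_s$-norm equals $c\Lambda\rho^{3/s-1}$. Let $3/s+2/l>1$ and let $R$ be small.
For $l<\infty$,
$$\|b\|^l_{s,l,Q(R)}\le c\int_{\ln\frac1{4R}}^\infty
\Lambda^{l-1}\rho^{\,l(\frac3s+\frac2l-1)}\,d\tau
\le cR^{\,l(\frac3s+\frac2l-1)}\Big(\ln\ln\frac1R\Big)^{l-1}.$$
For $l=\infty$, we have $\|b\|_{s,\infty,Q(R)}\le cR^{3/s-1}\ln\ln\frac1R$.
This gives \eqref{loglog}, (ii), and (iii) with larger constants. Similarly,
$$\int_{Q(R)}|\nabla b|^2\le c\int_{\ln\frac1{4R}}^\infty\Lambda\rho\,d\tau
\le cR\ln\ln\frac1R,$$
which gives (i). Finally, $\rho/4\le r\le2\rho$ on the support of $b$, which
gives (iv). So (a) holds.

\medskip\noindent
{\bf Step 2.} {\it The solution.} Take smooth axisymmetric data
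$0\le\sigma(\cdot,t_0)\le1$, compactly supported away from the axis and equal
to one where $d(e^{10}x)\le1/4$. We look for $\sigma$ in the form $r^2V$, where
$$\partial_tV+b\cdot\nabla V+\frac{2b_r}rV-\Delta_+V=0 .$$
The operator $\Delta_+$ is the Laplacian of $\mathbb R^5$ acting on functions
that are radial in the first four variables. The coefficients are smooth and
compactly supported on compact subintervals of $[t_0,0[$. So there is a smooth
solution $V$ that decays rapidly at infinity. Then $\sigma$ solves the required
equation and vanishes on the axis. By the maximum principle, $0\le\sigma\le1$.

In the variables $x/\rho$ and $\tau$, with the former again denoted by $x$, the
equation reads
$$\mathcal L\sigma:=\partial_\tau\sigma+(x+U)\cdot\nabla\sigma
-\Lambda^{-1}\Delta_-\sigma=0 .$$
In the solid torus $\{d\le1/4\}$, we have
$x+U=(r-1)e_r+(1+1/r)x_3e_3$. Hence, in this torus,
$$(x+U)\cdot\nabla d\ge2d,\qquad|\nabla d|^2=4d,\qquad
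\Delta_-d=2+\frac2r\le6 .$$
Let $\Psi=\exp(\frac\Lambda4(d-\frac14))$. Since $0<\Lambda'\le8$,
$$\mathcal L\Psi\ge
\Big(-\frac{\Lambda'}{16}+\frac{\Lambda d}2-\frac32-\frac{\Lambda d}4\Big)\Psi
\ge\Big(\frac{\Lambda d}4-2\Big)e^{\Lambda d/4}e^{-\Lambda/16}
\ge-\frac3{\tau^2}.$$
Here we used $(\xi-2)e^\xi\ge-e$ and $e^{-\Lambda/16}=\tau^{-2}$. Thus
$\Psi+3/10-3/\tau$ is a supersolution in the torus. It dominates $1-\sigma$
both at $\tau=10$ and on the boundary $\{d=1/4\}$. By the maximum principle, on
the circle $\{d=0\}$ we have
$$1-\sigma\le\tau^{-2}+\frac3{10}<\frac12 .$$
In the original variables, this means that $\sigma>1/2$ at $r=\rho$, $x_3=0$,
$t=t(\tau)$. These points tend to the origin as $\tau\to\infty$, and (b)
follows. \qed

\begin{remark}
{\rm For non-increasing $g$, the example also shows that \eqref{test} is sharp
for the scalar equation, up to the value of $C_*$. Indeed, suppose that
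$\int_0^1\exp(-\varepsilon g^{l'})\,dR/R<\infty$. By monotonicity,
$\exp(-\varepsilon g^{l'}(R))\ln\frac1R$ is bounded, so that
$\varepsilon g^{l'}(R)\ge\ln\ln\frac1R-C$. If $\varepsilon=\varepsilon(s,l)$ is
small and $1<3/s+2/l<2$, the field $b$ therefore satisfies $N(R)\le g(R)$ for
all small $R$.}
\end{remark}

\end{document}
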